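\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{A Compound-Matrix Approach\\ to Sharp Eigenvalue Estimates
for Metastable Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxation rates of a Markov chain with exponentially rare jumps are governed
by spanning forests of least weight, known as optimal W-graphs. Gan and Cameron
found the asymptotics of these rates, pre-factors included, when the optimal
W-graphs are unique. We give a short proof of their theorem. It rests on one
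observation: after rescaling, each compound matrix of the generator converges to
a matrix with a single nonzero row. The size of the eigenvalues, their separation,
and the fact that they are real are all read off from this limit. No convexity
inequality for forests and no analysis of the characteristic polynomial is needed.
We also give a short proof of the theorem of the same authors that compares their
two graph algorithms.
\end{abstract}

\section{Introduction}

A molecule or an atomic cluster at low temperature spends long periods near one
configuration and only occasionally jumps to another. Such metastable behavior is
commonly modeled by a continuous-time Markov chain on a finite set $\mathcal S$
with jump rates
\begin{equation}\label{rates}
L_{ij}=\kappa_{ij}\,e^{-U_{ij}/\varepsilon},\qquad \kappa_{ij}>0,\quad U_{ij}>0,
\end{equation}
along the arcs $i\to j$ of a directed graph $G$. Here $\varepsilon>0$ is small.
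The other off-diagonal entries of the generator $L$ vanish, and
$L_{ii}=-\sum_{j\ne i}L_{ij}$. Time-reversibility is not assumed. The nonzero
eigenvalues of $L$ set the timescales on which the chain relaxes. Our aim is to
derive their sharp asymptotics as $\varepsilon\to0$ by as little work as possible.

\subsection{Background}

Chains of this kind arise in the Large Deviation Theory of Freidlin and Wentzell
\cite{FW}. In 1972, Wentzell \cite{W} expressed the exponential orders of the
eigenvalues through optimal W-graphs. In the time-reversible case, Bovier, Eckhoff,
Gayrard, and Klein \cite{BEGK} obtained sharp estimates by potential theory.
Gorban and Radulescu \cite{GR} studied the closely related spectra of reaction
networks with well-separated rate constants.

The formula with pre-factors considered here was stated by Cameron and Gan
\cite{CG} and proved by Gan and Cameron \cite[Section 2.3 and Appendix A]{GC}.
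The arguments known to us go through the characteristic polynomial and have three
parts.
\begin{enumerate}
\item[(i)] The coefficients are identified with sums over W-graphs. This is the
matrix-forest theorem \cite{Cha,CA}. It is proved in \cite{GC} by pairing terms of
opposite signs. Shorter proofs of matrix-tree theorems use the linear dependence
of the arc vectors along a cycle; see, e.g., \cite{DL,GKZ}.
\item[(ii)] The minimal weight of a W-graph is shown to be strictly convex in the
number of sinks. This is quoted from \cite{W} in \cite{GC}, and deduced from a
graph algorithm in \cite{CG}. It can also be obtained by exchanging arcs between
forests, a technique developed by Buslov \cite{Bu1}; see \cite[Section 5]{Bu2} for
the connection with Markov chains.
\item[(iii)] The roots are recovered from the coefficients, by Wentzell's theorem
in \cite{GC} or by a Newton polygon argument as in \cite[Theorem 3.1]{ABG}.
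\end{enumerate}
Part (i) does not suffice by itself, because ratios of consecutive coefficients
need not approximate roots. For a directed triangle with all rates equal to $a$,
these ratios are $3a$ and $a$, while the nonzero eigenvalues of $-L$ are
$a(3\pm\sqrt{-3})/2$.

Compound matrices are a classical means of studying products of eigenvalues.
Gantmacher and Krein \cite{GK} proved that oscillatory matrices have real and
distinct eigenvalues by showing that each compound has a simple dominant
eigenvalue. Akian, Gaubert, and Marchesini \cite{AGM} used compounds to bound
eigenvalues by tropical ones.

\subsection{Summary of main results}

We prove the theorem of Gan and Cameron under its original assumptions, and parts
(ii) and (iii) disappear from the argument. A coefficient of the characteristic
polynomial is the trace of a compound matrix. We keep the whole matrix instead of
its trace. When one W-graph dominates, the rescaled compound tends to a matrix with
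eigenvalues $1,0,\dots,0$. The eigenvalue $1$ gives the product of the largest
eigenvalues of $-L$, and the zeros give the spectral gap below them. Strict
convexity becomes a consequence rather than an input.

The passage from dominant eigenvalues of compounds to a real spectrum follows
Gantmacher and Krein. The expansion of the minors is the familiar one behind
part (i). Our contribution is to combine the two through this limit, which we
have not seen done before. Only two textbook facts of linear algebra are used.

The paper \cite{GC} proves one further theorem, which relates the outputs of its
two graph algorithms. We reprove it as well, replacing its nested induction by a
single identity. The two proofs are independent.

Section \ref{sec:W} contains the definitions and the eigenvalue theorem, and
Section \ref{sec:alg} the theorem on the algorithms. Section \ref{sec:concl}
concludes. The proofs are in Appendices \ref{app:A} and \ref{app:B}.

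\section{Optimal W-graphs and the spectrum}\label{sec:W}

In this Section, we fix the setting and state the main theorem.

\subsection{Continuous-time Markov chains}

A \emph{closed communicating class} of a directed graph is a nonempty set of
mutually reachable vertices that no arc leaves. A class with one element is an
\emph{absorbing state}. Every nonempty set of vertices that no arc leaves contains
a closed communicating class. We work under the hypotheses of \cite{GC}.

\begin{assumption}\label{A1}
The chain has finitely many states. Their number is denoted by $n$.
\end{assumption}

\begin{assumption}\label{A2}
There is exactly one closed communicating class in $G$.
\end{assumption}

\subsection{Optimal W-graphs}

\begin{definition}\textbf{(W-graph \cite{W})}
Choose $m$ vertices, called \emph{sinks}, and one outgoing arc of $G$ at every
other vertex. If the chosen arcs contain no directed cycle, they form a
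\emph{W-graph with $m$ sinks}.
\end{definition}

W-graphs exist for every $1\le m\le n$. Indeed, by Assumption \ref{A2} some vertex
can be reached from all others. Hence there is a spanning tree directed toward it,
and we may delete any $m-1$ of its arcs. For a set of arcs $g$, put
\[
\mathcal V(g)=\sum_{(i\to j)\in g}U_{ij},\qquad
\Pi(g)=\prod_{(i\to j)\in g}L_{ij}
=e^{-\mathcal V(g)/\varepsilon}\prod_{(i\to j)\in g}\kappa_{ij}.
\]

\begin{definition}\textbf{(Optimal W-graph)}
A W-graph with $m$ sinks is \emph{optimal} if it minimizes $\mathcal V$ among all
W-graphs with $m$ sinks.
\end{definition}

\begin{assumption}\label{A3}
For each $1\le m\le n$ there is only one optimal W-graph with $m$ sinks.
It is denoted by $g^*_m$.
\end{assumption}

The graph $g^*_n$ has no arcs, so $\Pi(g_n^*)=1$.

\subsection{Asymptotic estimates for eigenvalues}

\begin{theorem}[Gan and Cameron]\label{thm:main}
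Let the rates be given by Eq.~\eqref{rates}, and let Assumptions
\ref{A1}--\ref{A3} hold. For all small $\varepsilon$, the eigenvalues of $-L$ are
real and simple, $0=\lambda_0<\lambda_1<\dots<\lambda_{n-1}$. For $1\le m\le n-1$,
\begin{equation}\label{main}
\lambda_m=\alpha_m e^{-\Delta_m/\varepsilon}(1+o(1))\qquad(\varepsilon\to0),
\end{equation}
where
\[
\Delta_m=\mathcal V(g^*_m)-\mathcal V(g^*_{m+1}),\qquad
\alpha_m=\frac{\prod_{(i\to j)\in g^*_m}\kappa_{ij}}
{\prod_{(i\to j)\in g^*_{m+1}}\kappa_{ij}}.
\]
Moreover, $\Delta_1>\Delta_2>\dots>\Delta_{n-1}$.
\end{theorem}

The proof is given in Appendix \ref{app:A}.

\begin{remark}
The proof treats each $m$ separately. If the optimal W-graphs with $m$ and $m+1$
sinks are unique, it shows that the eigenvalue with index $m$ in order of
increasing modulus is real and simple for small $\varepsilon$ and satisfies
Eq.~\eqref{main}. Ties for other numbers of sinks do no harm.
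\end{remark}

\section{Comparison of the two algorithms in the case with symmetry}\label{sec:alg}

In this Section, we recall Algorithms 1 and 2 of \cite{GC} and state the theorem
that relates them. Assumption \ref{A3} is not imposed, so equal weights
(``symmetry'') may occur.

Each algorithm maintains a partition of $\mathcal S$ into \emph{blocks}
(super-vertices), a current weight $w(e)$ for each arc $e$ between different
blocks, and a subgraph $H$ of $G$ with vertex set $\mathcal S$. At the start, the
blocks are singletons, $w=U$, and $H$ has no arcs. Let $w(B)$ be the least current
weight of an arc leaving the block $B$, or $\infty$ if there is none. The arcs that
attain it are the \emph{min-arcs} of $B$. To \emph{contract} a family of blocks at
level $\theta$ is to replace them by their union $C$ and to set
\begin{equation}\label{update}
w^{\rm new}(e)=w(e)-w(B)+\theta
\end{equation}
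for each arc $e$ leaving $C$, where $B$ is the old block containing its tail.
Arcs once placed in $H$ stay there.

\begin{quote}
\textbf{Algorithm 1.} Each block, on its creation, puts one arbitrarily chosen
min-arc into a bucket. Step $k$ moves one lightest arc, of weight $\gamma_k$, from
the bucket to $H$. If this closes a directed cycle of blocks, the cycle is
contracted at level $\gamma_k$. The graph $H$ after step $k$ is called $\Gamma_k$.

\textbf{Algorithm 2.} Each block, on its creation, puts all of its min-arcs into a
bucket. Step $p$ moves all lightest arcs, of weight $\theta_p$, from the bucket to
$H$. Then every closed communicating class of $H$ made of two or more blocks is
contracted at level $\theta_p$. The graph $H$ after step $p$ is the T-graph $T_p$.
\end{quote}

Both algorithms run until the bucket is empty. This happens after finitely many
steps, since at most $2n-1$ blocks are ever created. As in \cite[Section 6]{GC},
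graphs are compared by their arcs, without regard to weights.

\begin{theorem}[Gan and Cameron]\label{thm:alg}
However ties are broken in Algorithm 1, the following statements hold.
\begin{enumerate}
\item The numbers $\gamma_k$ and the numbers $\theta_p$ form the same set.
\item If $K_p$ is the last step with $\gamma_k=\theta_p$, then
$\Gamma_k\subseteq T_p$ for all $k\le K_p$.
\item $\Gamma_{K_p}$ and $T_p$ have the same closed communicating classes.
\item $\Gamma_{K_p}$ and $T_p$ have the same absorbing states.
\end{enumerate}
\end{theorem}

The proof, in Appendix \ref{app:B}, assigns a clock to each vertex and shows that
the clocks run identically in the two algorithms. The clocks are a version of the
dual variables in Edmonds's branching algorithm \cite{Ed}. Raising such variables
simultaneously is a standard primal-dual device; see, e.g., \cite{GW}.

\section{Conclusion}\label{sec:concl}

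Uniqueness of the optimal W-graph with $m$ sinks makes the compound of $-L$ of
order $n-m$ asymptotically of rank one. This single fact yields both the sharp
eigenvalue estimates and the separation of timescales on which earlier proofs
relied. The agreement of the two graph algorithms has a similarly simple cause:
both follow one growth process that depends only on the weights $U_{ij}$.

\begin{appendices}

\section{Proof of Theorem \ref{thm:main}}\label{app:A}

We use the following notation and standard facts.
\begin{itemize}
\item $A=-L$, and $e_i$ is the $i$th coordinate row vector. The eigenvalues of $A$,
repeated by multiplicity, are numbered so that
$|z_0|\le|z_1|\le\dots\le|z_{n-1}|$. Since the rows of $A$ sum to zero, $z_0=0$.
\item The \emph{compound matrix} $A^{(l)}$ has rows and columns indexed by the
$l$-element subsets of $\mathcal S$. Its $(I,J)$ entry is the minor $\det A[I,J]$.
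\item The eigenvalues of $A^{(l)}$, repeated by multiplicity, are the products
$z_{k_1}\cdots z_{k_l}$ with $k_1<\dots<k_l$ \cite[2.15.12]{MM}. (By the
Cauchy--Binet formula, similar matrices have similar compounds. For a triangular
matrix, the compound is triangular with these products on its diagonal.)
\item If a family of matrices converges, then so do their eigenvalues, counted with
multiplicity \cite[Appendix D]{HJ}.
\end{itemize}

\begin{proof}
Fix $1\le m\le n-1$ and put $l=n-m$.

\medskip\noindent
\textbf{Step 1: $A^{(l)}/\Pi(g^*_m)$ converges to a matrix with eigenvalues
$1,0,\dots,0$.}

Row $i$ of $A$ equals $\sum_{j\ne i}L_{ij}(e_i-e_j)$. A determinant is linear in
each row, so
\begin{equation}\label{expand}
\det A[I,J]=\sum_g \Pi(g)\,\det D_g[I,J].
\end{equation}
Here $g$ runs over all choices of one arc $i\to g(i)$ for each $i\in I$, and $D_g$
has rows $e_i-e_{g(i)}$, $i\in I$. If $g$ contains a cycle, the rows of $D_g$ along
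that cycle add up to zero, and the term vanishes. Each remaining $g$ is a W-graph
with $m$ sinks, namely the vertices outside $I$. Unless $g=g_m^*$, Assumption
\ref{A3} gives $\Pi(g)/\Pi(g^*_m)\to0$.

Hence $A^{(l)}/\Pi(g^*_m)$ has a limit, and all rows of the limit vanish except the
one indexed by the set $I^*$ of non-sinks of $g^*_m$. The diagonal entry of that row
is $\det D_{g^*_m}[I^*,I^*]$. It equals $1$: since $g^*_m$ has no cycles, we can list
the vertices so that all its arcs point forward, and then $D_{g^*_m}[I^*,I^*]$ is
triangular with unit diagonal. A matrix with only one nonzero row, whose diagonal
entry is $1$, has eigenvalues $1,0,\dots,0$.

\medskip\noindent
\textbf{Step 2: the eigenvalues of $A$.}

By Step 1, one eigenvalue of $A^{(l)}/\Pi(g^*_m)$ tends to $1$ and all the others
tend to $0$. Among the eigenvalues of $A^{(l)}$, the product
$z_mz_{m+1}\cdots z_{n-1}$ has the largest modulus, and
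$z_{m-1}z_{m+1}\cdots z_{n-1}$ is one of the others. Therefore
\begin{equation}\label{limits}
\frac{z_mz_{m+1}\cdots z_{n-1}}{\Pi(g^*_m)}\to1
\qquad\text{and}\qquad
\frac{z_{m-1}}{z_m}\to0 .
\end{equation}
The first relation also holds for $m=n$, where both products are empty. Dividing it
by the same relation for $m+1$, we get
\[
z_m=\frac{\Pi(g^*_m)}{\Pi(g^*_{m+1})}(1+o(1))
=\alpha_me^{-\Delta_m/\varepsilon}(1+o(1)).
\]
By the second relation, the moduli $|z_0|,\dots,|z_{n-1}|$ are distinct for small
$\varepsilon$. Non-real eigenvalues of a real matrix come in pairs of equal modulus,
so every $z_m$ is real and simple. For $m\ge1$ it is positive by the last display.
Thus $z_m=\lambda_m$, and Eq.~\eqref{main} holds. Finally, Eq.~\eqref{main} and
$\lambda_{m-1}/\lambda_m\to0$ force $\Delta_{m-1}>\Delta_m$ for $2\le m\le n-1$.
\end{proof}

\begin{example}
Take the arcs $1\to2$, $2\to1$, $2\to3$, $3\to1$, with weights $1,2,3,4$ and rates
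$a,b,c,d$ respectively. In the order $\{1,2\},\{1,3\},\{2,3\}$,
\[
A^{(2)}=\begin{pmatrix}
ac&-ac&ac\\ -ad&ad&-ad\\ (b+c)d&-(b+c)d&(b+c)d
\end{pmatrix},
\qquad
\frac{A^{(2)}}{ac}\to
\begin{pmatrix}1&-1&1\\0&0&0\\0&0&0\end{pmatrix}.
\]
The larger product $ab$ is absent because it comes from a cycle. So
$\lambda_1\lambda_2\sim ac$. Likewise, $A/a$ tends to a matrix whose only nonzero
row is the first one, $(1,-1,0)$. Hence $\lambda_2\sim a$ and $\lambda_1\sim c$.
\end{example}

\section{Proof of Theorem \ref{thm:alg}}\label{app:B}

Consider either algorithm. Call a block \emph{idle} if no arc of $H$ leaves it. We
first record two direct consequences of the rules.
\begin{enumerate}
\item[(a)] The weights produced by Eq.~\eqref{update} are at least $\theta$. So the
weights of the steps never decrease, and we may regard a step of weight $t$ as
performed at \emph{time} $t$. A block $B$ is idle when created. It stays idle, and
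is not contracted, until its arcs are taken from the bucket at time $w(B)$. In
Algorithm 2 the new weights exceed $\theta$, because all min-arcs of the contracted
blocks lie inside their union. Hence Algorithm 2 makes at most one step at any time.
\item[(b)] After each step, the closed communicating classes of $H$ are exactly the
idle blocks. Indeed, each block is strongly connected in $H$, so each class is a
union of blocks. A closed class with several blocks would have been contracted. (In
Algorithm 1, at most one arc of $H$ leaves each block, so such a class is a cycle
of blocks.)
\end{enumerate}
Write $H(t)$ for the graph $H$ once all steps at times up to and including $t$ are
complete. Let $y_i(t)$ be the total time in $[0,t]$ that the vertex $i$ has spent in
idle blocks. Let $Z(t)$ be the graph on $\mathcal S$ formed by the arcs $i\to j$ of
$G$ with $U_{ij}\le y_i(t)$. It can only gain arcs as $t$ increases.

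\begin{proof}
\textbf{Step 1: an identity for the weights.}
For each arc $e=(i\to j)$ leaving a current block $B$, we have
\begin{equation}\label{slack}
U_{ij}-y_i(t)=w(e)-\min\{t,w(B)\}.
\end{equation}
This is clear at $t=0$. Between steps, by (a), both sides decrease at unit rate if
$B$ is idle and are constant otherwise. Moving an arc to $H$ affects neither side. A
contraction at time $t$ changes the right-hand side from $w(e)-w(B)$ to
$(w(e)-w(B)+t)-t$, which is the same number.

Since $w(e)\ge w(B)$, Eq.~\eqref{slack} shows that, for an arc $e$ leaving $B$,
\begin{equation}\label{tight}
e\in Z(t)\quad\Longleftrightarrow\quad w(e)=w(B)\le t.
\end{equation}

\medskip\noindent
\textbf{Step 2: the clocks are the same for both algorithms.}
By Eq.~\eqref{tight}, an arc belongs to $Z(t)$ at the time $t$ when it is moved to
$H$. Hence $H(t)\subseteq Z(t)$. When the steps at time $t$ are complete, each idle
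block has $w(B)>t$, so no arc of $Z(t)$ leaves it. By (b), every closed
communicating class of $H(t)$ is therefore one of $Z(t)$. Conversely, no arc of
$H(t)$ leaves a closed communicating class of $Z(t)$. Such a class thus contains a
closed communicating class of $H(t)$, and by the previous sentence equals it.

It follows that $y_i$ grows at unit rate while $i$ lies in a closed communicating
class of $Z(t)$, and is constant otherwise. This rule does not refer to the
algorithm. Starting from $y=0$, it determines $y$ until $Z$ first gains an arc,
then until $Z$ next gains an arc, and so on through finitely many stages. So the two
algorithms have the same graph $Z(t)$, and the same idle blocks after the steps at
time $t$, for every $t$.

\medskip\noindent
\textbf{Step 3: the four statements.}
An algorithm makes a step at time $t$ exactly when its family of idle blocks changes
at $t$. Indeed, the first such step gives an idle block an outgoing arc in $H$, and
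that arc is never removed. This proves Statement 1. The graph $H(\theta_p)$ is
$\Gamma_{K_p}$ for Algorithm 1 and $T_p$ for Algorithm 2, so Statements 3 and 4
follow from (b) and Step 2.

For Statement 2, suppose Algorithm 1 moves an arc $e$ at time $t\le\theta_p$. Then
$e\in Z(t)$, and $e$ joins two different blocks of Algorithm 1. Each block of
Algorithm 2 present just before time $t$ was idle at an earlier time, and so was then
a block of Algorithm 1 as well. Blocks only merge, so $e$ also joins two different
blocks of Algorithm 2 just before time $t$. Apply Eq.~\eqref{tight} to Algorithm 2 at
time $t$, before its step. It shows that $e$ is a min-arc of weight at most $t$.
Algorithm 2 moves all such arcs by time $t$, and hence $e\in T_p$.
\end{proof}

\end{appendices}

\end{document}
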